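\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,tikz-cd,hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{byproduct}{Byproduct}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DS}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Kb}{\mathrm{K}^b}
\newcommand{\Kbloc}{\mathrm{K}^b_{\mathrm{loc}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\slide}{\mathrm{slide}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ui}{\underline{i}}
\DeclareMathOperator{\Hom}{Hom}
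\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Barcx}{Bar}

\begin{document}

\title[Braiding on Soergel bimodules: naturality via supports]
{Braiding on type A Soergel bimodules:\\ naturality via supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stroppel and Wedrich showed that the homotopy categories of the diagrammatic
Hecke categories of type A form a semistrict monoidal $2$-category, in which
the Rouquier complexes of shuffle braids are natural braiding equivalences. We
give a short proof. The Rouquier complex of a shuffle braid contains a
permutation bimodule as the kernel of a single linear polynomial. Taking this
kernel is fully faithful on all complexes that occur in a naturality square.
Hence the evident symmetry of permutation bimodules extends uniquely to the
Rouquier complexes, and no homotopy has to be computed or lifted. The same
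uniqueness yields the remaining axioms of a braided monoidal $2$-category,
which Stroppel and Wedrich conjectured.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quantum link invariants of type A are governed by the Hecke algebras $H_n$
of the symmetric groups. These algebras are the endomorphism algebras of a
braided monoidal category with objects $n\in\N_0$. Its tensor product places
braids side by side, and its braiding crosses a bundle of $m$ strands over a
bundle of $n$ strands. Naturality says that elements of $H_m$ and $H_n$ slide
through this crossing, which is immediate from the braid relations.

In link homology, $H_n$ is replaced by the homotopy category of Soergel
bimodules \cite{Soe}, or of their diagrammatic version $\DS_n$ \cite{EK,EW},
and braids are replaced by Rouquier complexes \cite{Rou}. Sliding through a
crossing is now an isomorphism, which has to be chosen coherently for all
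complexes. The purpose of this paper is to show that there is a distinguished
choice, whose coherence is again a quick consequence of the braid relations.

\subsection{The monoidal 2-category and its braiding}
We reprove the main theorem of Stroppel and Wedrich \cite{SW}.

\begin{maintheorem}[Monoidality and braiding]
There is a semistrict monoidal $2$-category $\Kbloc(\DS)$ such that:
\begin{enumerate}
\item its set of objects is $\N_0$, and $m\boxtimes n=m+n$;
\item $\Hom(n,n)=\Kb(\DS_n)$, and $\Hom(m,n)$ is the zero category for
$m\neq n$;
\item $\boxtimes\colon\Kb(\DS_m)\times\Kb(\DS_n)\to\Kb(\DS_{m+n})$ is
parabolic induction along $S_m\times S_n\subset S_{m+n}$.
\end{enumerate}
The Rouquier complexes $X_{m,n}$ of the positive shuffle braids are
equivalences $m\boxtimes n\to n\boxtimes m$, natural in both arguments. That
is, for all $Y\in\Kb(\DS_m)$ and $Z\in\Kb(\DS_n)$ there are isomorphisms
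\[
\slide_{Y,Z}\colon X_{m,n}\,(Y\boxtimes Z)\longrightarrow
(Z\boxtimes Y)\,X_{m,n}
\]
which make the $X_{m,n}$ into a pseudonatural equivalence
$\boxtimes\Rightarrow\boxtimes^{\mathrm{op}}$.
\end{maintheorem}

We use two published results about Soergel bimodules, both of which are also
inputs to \cite{SW}. The first says that diagrams describe bimodule maps
(Theorem~\ref{thm:EK}). The second says that Rouquier complexes are invertible
and satisfy the braid relations up to some isomorphism
(Theorem~\ref{thm:Rou}).

\subsection{Outline of the proof and byproducts}
Semistrictness is bookkeeping, and in Section~\ref{sec:strict} we obtain it by
the lexicographic ordering of \cite[\S3]{SW}. The new part is the proof of
naturality in Section~\ref{sec:nat}.

Let $X=X_{m,n}$ and let $w$ be the shuffle permutation. The complex $X$
contains the permutation bimodule $\Delta_w$. If a complex $Y$ lives on the two
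bundles of strands, then renaming variables gives an isomorphism
$\Delta_wY\to{}^wY\Delta_w$, where ${}^wY$ is $Y$ with the bundles exchanged.
We define the slide map as the unique morphism in the homotopy category that
completes the square
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=large]
\Delta_wY\ar[r,"\flip_Y"]\ar[d,hook] & {}^wY\Delta_w\ar[d,hook]\\
XY\ar[r,dashed,"\slide_Y"] & {}^wYX.
\end{tikzcd}
\end{equation}
It exists and is unique for the following reason. The top row is obtained from
the bottom row by the functor
\[
\Gamma M=\{y\in M\mid (x_{n+1}+\dots+x_{n+m})\,y=y\,(x_1+\dots+x_m)\}.
\]
Since $X$ and $\Delta_w$ are both invertible, $\Gamma$ is fully faithful on the
objects $XY$. By the braid relations, ${}^wYX$ is isomorphic to some object of
this form.

The slide maps now inherit their identities from the flips. This proves the
Main Theorem, and in Section~\ref{sec:by} it gives two further results.

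\begin{byproduct}
$\Kbloc(\DS)$ is a braided monoidal $2$-category in the sense of Baez--Neuchl
\cite{BN} and Crans \cite{Cra}.
\end{byproduct}

\begin{byproduct}
The slide maps are natural up to coherent homotopy on the dg level, and they
agree up to homotopy with those of \cite{SW}.
\end{byproduct}

Together these confirm the conjecture at the end of \cite[\S7]{SW}. We do not
rederive the diagrammatic formulas for individual homotopies in
\cite[\S8]{SW}.

\subsection{Direct precursors}
The proof in \cite{SW} writes down slide maps for the generating objects and
computes a homotopy for each generating morphism. It then chooses an infinite
hierarchy of higher homotopies and passes to complexes by a deformation
retraction of bar complexes.

The shortest earlier route to naturality that we know is due to Elias and
Hogancamp \cite[Corollary~1.10]{EH24}, who also treat other Coxeter groups.
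They observe that left and right multiplication by a suitable Rouquier complex
are fully faithful with the same essential image. This gives an autoequivalence
of the Hecke category, which they identify by a classification of such
autoequivalences. They then pass to complexes by an obstruction-theoretic
lifting lemma. We use their first observation. The functor $\Gamma$ replaces
both the classification and the lifting lemma.

Comparing Rouquier complexes with permutation bimodules is an idea of Rouquier
\cite[\S3.3]{Rou}, who rigidified the braid relations by passing to the derived
category. Liu, Mazel-Gee, Reutter, Stroppel and Wedrich \cite{LMRSW} use the
same comparison, together with $\infty$-operadic lifting arguments, to
construct a braiding on an $(\infty,2)$-category of Soergel bimodules. The
square \eqref{eq:square} is an elementary form of this idea.

\subsection{Related work}
The functor $\Gamma$ is a variant of Soergel's functors of sections with
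support \cite{Soe}, here for a parabolic coset. Libedinsky and Williamson
\cite{LW} applied support functors to Rouquier complexes augmented by
permutation bimodules. Their vanishing results, which rest on Soergel's Hom
formula, are closely related to our Theorem~\ref{thm:ext}, but we do not use
them. An additive relative is the embedding of a parabolic Hecke category into
the subquotient attached to a coset, due to Elias and Losev \cite[\S5]{EL}.
Explicit slide maps for Coxeter braids were computed by Mackaay, Miemietz and
Vaz \cite{MMV}.

\medskip
\noindent\textbf{Notation.}
We work over $\C$. Bimodules are graded, with $M\langle j\rangle_i=M_{i-j}$,
and complexes are bounded and cohomological. Morphisms have degree zero. A map
of internal degree $j$ is a morphism $M\langle j\rangle\to M'$ and all our
constructions commute with shifts, so the results hold equally for graded hom
spaces. Tensor products over the polynomial ring are written by juxtaposition
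for objects and as $f\cdot g$ for morphisms. Composition is $f\circ g$.

\section{Soergel bimodules in type A}\label{sec:SB}

\subsection{Bott--Samelson and permutation bimodules}
Let $R=R_n=\C[x_1,\dots,x_n]$ with $\deg x_k=2$, and let $S_n$ act by
$w(x_k)=x_{w(k)}$. We write $\KK$ for the bounded homotopy category of
\emph{all} graded $R$-bimodules. For a \emph{color} $i\in\{1,\dots,n-1\}$ put
$s_i=(i,i+1)$ and $B_i=R\otimes_{R^{s_i}}R\langle-1\rangle$. A word
$\ui=i_1\cdots i_r$ in the colors has the Bott--Samelson bimodule
$B_{\ui}=B_{i_1}\cdots B_{i_r}$, which is free as a left and as a right
$R$-module.

The diagrammatic Hecke category $\DS_n$ is a strict monoidal category whose
objects are these words and whose morphisms are linear combinations of colored
diagrams. We will not need its relations.

\begin{theorem}[{\cite{EK}, \cite[Theorem~6.30]{EW}}]\label{thm:EK}
The monoidal functor $\ui\mapsto B_{\ui}$ from $\DS_n$ to graded $R$-bimodules
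is bijective on morphisms of each degree.
\end{theorem}

For $w\in S_n$ the \emph{permutation bimodule} $\Delta_w$ is the free left
$R$-module on a generator $1_w$ of degree zero, with $1_wf=w(f)1_w$. We
identify $\Delta_u\Delta_v=\Delta_{uv}$ by $1_u\otimes1_v=1_{uv}$. In
particular $\Delta_w$ is invertible. There is an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow\Delta_{s_i}\xrightarrow{\ \iota_i\ }B_i\langle-1\rangle
\xrightarrow{\ \mathrm{mult}\ }R\langle-2\rangle\longrightarrow0,
\qquad\iota_i(1_{s_i})=\delta_i:=x_i\otimes1-1\otimes x_i.
\end{equation}
Indeed, $1\otimes1$ and $\delta_i$ form a left basis of $B_i$, and
$\delta_if=s_i(f)\delta_i$ holds for $f\in R^{s_i}$ and for $f=x_i$, hence for
all $f$.

\subsection{Color shifts and tensorators}
For a complex $M$ of $R_b$-bimodules put
\[
\one_a\boxtimes M\boxtimes\one_c:=R_a\otimes_\C M\otimes_\C R_c,
\]
a complex of bimodules over $R_a\otimes_\C R_b\otimes_\C R_c=R_{a+b+c}$. This
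\emph{color shift} is a monoidal functor sending $B_i$ to $B_{a+i}$. On
diagrams it adds $a$ to all colors and to the indices of all variables. We
abbreviate $1\otimes y\otimes1$ to $y$ for $y\in M$. A product of color-shifted
complexes is generated as a left module by tensor products of such elements,
which we call \emph{pure tensors}.

Let $M$ and $N$ be complexes of bimodules over $R_m$ and $R_n$. Then
$(M\boxtimes\one_n)(\one_m\boxtimes N)\cong M\otimes_\C N$ via pure tensors,
and the product in the other order is $N\otimes_\C M$. So we have a natural
isomorphism, the \emph{tensorator}
\begin{equation}\label{eq:t}
\begin{split}
t_{M,N}\colon(M\boxtimes\one_n)(\one_m\boxtimes N)&\longrightarrow
(\one_m\boxtimes N)(M\boxtimes\one_n),\\
y\otimes z&\longmapsto(-1)^{|y||z|}z\otimes y,
\end{split}
\end{equation}
where $|y|$ is the cohomological degree.

\section{The semistrict monoidal 2-category}\label{sec:strict}

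As in \cite[\S3]{SW}, we put the summands of a complex into one ordered list,
regardless of their cohomological degrees.

\begin{definition}
An object $Y$ of $\Kb(\DS_n)$ is a finite list of words $Y_1,\dots,Y_r$, each
with an internal shift and a cohomological degree $|Y_k|$, together with an
$r\times r$ matrix $d$ of morphisms of $\DS_n$. The matrix has internal degree
$0$ and cohomological degree $1$, and $d^2=0$. Morphisms are homotopy classes
of chain maps, again written as matrices.

The product $YZ$ is the list of concatenations $Y_kZ_l$, ordered
lexicographically in $(k,l)$, with shifts and degrees added. Its differential
is $d_Y\cdot\id+\varepsilon_Y\cdot d_Z$, where $\cdot$ is the Kronecker product
and $\varepsilon_Y=\operatorname{diag}((-1)^{|Y_k|})$. The product of chain
maps is their Kronecker product.
\end{definition}

By Theorem~\ref{thm:EK}, replacing words by bimodules is a fully faithful
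monoidal functor $\Kb(\DS_n)\to\KK$, which we suppress from the notation. Thus
morphisms may be defined, and compared, on bimodules. Color shifts act on lists
and matrices entry by entry, and \emph{parabolic induction} is
$Y\boxtimes Z:=(Y\boxtimes\one_n)(\one_m\boxtimes Z)$.

\begin{proposition}[Semistrictness]\label{prop:strict}
The color shifts and the tensorators \eqref{eq:t} make the categories
$\Kb(\DS_n)$ into a semistrict monoidal $2$-category $\Kbloc(\DS)$ with
properties {\rm(1)--(3)} of the Main Theorem.
\end{proposition}

\begin{proof}
Both bracketings of a triple product are the lexicographic list of triple
concatenations, with differential
$d\cdot\id\cdot\id+\varepsilon\cdot d\cdot\id+\varepsilon\cdot\varepsilon\cdot d$.
The Kronecker product is associative because $\DS_n$ is strict, and the empty
word $\one_n$ is a strict unit. So we obtain a $2$-category. (A composite
through a different object is the zero $1$-morphism, which in $\Kb(\DS_n)$ is
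the empty list. All data and conditions involving zero $1$-morphisms are
trivial, here and below.)

The conditions for a semistrict monoidal structure are listed in
\cite[Lemma~4]{BN}. Those on color shifts say that $\one_a\boxtimes-$ and
$-\boxtimes\one_c$ are strict $2$-functors which define commuting strict
actions of $(\N_0,+)$. This is clear, since they only relabel words and
diagrams. The others say that $t_{Y,Z}$ is natural, is the identity if $Y$ or
$Z$ is an identity $1$-morphism, and satisfies
\begin{gather*}
t_{YY',Z}=(t_{Y,Z}\cdot\id)\circ(\id\cdot t_{Y',Z}),\qquad
t_{Y,ZZ'}=(\id\cdot t_{Y,Z'})\circ(t_{Y,Z}\cdot\id),\\
t_{\one_a\boxtimes Y,Z}=\one_a\boxtimes t_{Y,Z},\qquad
t_{Y\boxtimes\one_a,Z}=t_{Y,\one_a\boxtimes Z},\qquad
t_{Y,Z\boxtimes\one_a}=t_{Y,Z}\boxtimes\one_a.
\end{gather*}
Naturality and the unit conditions are evident from \eqref{eq:t}. In each
displayed equation, both sides reorder the factors of a pure tensor in the same
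way and with the same Koszul sign.
\end{proof}

\section{Braiding 1-morphisms}\label{sec:braid}

\subsection{Rouquier complexes}
Let $F_i$ be the complex
$B_i\langle-1\rangle\xrightarrow{\mathrm{mult}}R\langle-2\rangle$ in
cohomological degrees $0$ and $1$.

\begin{theorem}[{\cite[Proposition~3.2, Lemma~3.3]{Rou}}]\label{thm:Rou}
Each $F_i$ is invertible in $\KK$, with inverse a shift of a two-term complex
$R\langle1\rangle\to B_i$. Moreover $F_iF_jF_i\cong F_jF_iF_j$ for $|i-j|=1$,
and $F_iF_j\cong F_jF_i$ for $|i-j|>1$.
\end{theorem}

Rouquier uses the reflection representation. Our version follows by adjoining
the invariant variable $x_1+\dots+x_n$.

For a reduced word $\uw=i_1\cdots i_r$ of $w\in S_n$ we have the \emph{Rouquier
complex} $F_{\uw}=F_{i_1}\cdots F_{i_r}$ and, by \eqref{eq:ses}, a chain map
\[
\iota=\iota_{i_1}\cdot\ldots\cdot\iota_{i_r}\colon\Delta_w\longrightarrow
F_{\uw}.
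\]
The complex $F_{\uw}$ is invertible in $\Kb(\DS_n)$. Up to isomorphism it
depends only on $w$, because any two reduced words are related by braid moves.

\begin{definition}
The shuffle $w_{m,n}\in S_{m+n}$ sends $k$ to $k+n$ for $k\leq m$ and to $k-m$
for $k>m$. The \emph{cabled crossing} $X_{m,n}$ is the Rouquier complex of its
reduced expression
$(s_n\cdots s_1)(s_{n+1}\cdots s_2)\cdots(s_{m+n-1}\cdots s_m)$.
\end{definition}

This is the complex used in \cite{SW}, including its grading shift.

\subsection{Flips}
For a set $I$ of colors let $\KK_I\subset\Kb(\DS_n)$ be the full subcategory of
complexes whose words use only colors in $I$. We say that $w\in S_n$
\emph{carries} $I$ if
\[
w(i+1)=w(i)+1\qquad\text{for all }i\in I.
\]
For example, $w_{m,n}$ carries the set of all colors other than $m$.

If $w$ carries $I$, then $ws_iw^{-1}=s_{w(i)}$ for $i\in I$. For a word $\ui$
in $I$, applying $w$ to each tensor factor therefore gives a bijection
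$w\colon B_{\ui}\to B_{w(\ui)}$ with $w(fyg)=w(f)w(y)w(g)$ for $f,g\in R$.
Relabelling words and conjugating morphisms by these bijections defines a
strict monoidal functor $\KK_I\to\KK_{w(I)}$, $Y\mapsto{}^wY$. The \emph{flip}
is the isomorphism of complexes of bimodules
\[
\flip_Y\colon\Delta_wY\longrightarrow{}^wY\Delta_w,\qquad
1_w\otimes y\longmapsto w(y)\otimes1_w.
\]
The formula shows that $\flip_{\one}=\id$ and that, for $Y,Y'\in\KK_I$ and
$f\colon Y\to Y'$,
\begin{equation}\label{eq:flip}
\begin{split}
\flip_{Y'}\circ(\id\cdot f)&=({}^wf\cdot\id)\circ\flip_Y,\\
\flip_{YY'}&=(\id\cdot\flip_{Y'})\circ(\flip_Y\cdot\id).
\end{split}
\end{equation}

\section{Naturality of the braiding}\label{sec:nat}

Throughout this section, $w$ carries $I$, we put $J=w(I)$, and $F=F_{\uw}$ for
a reduced word $\uw$ of $w$.

\begin{definition}
A \emph{decorated crossing} of type $(I,w)$ is a product $P=ZF'Y$, where
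$Z\in\KK_J$, $Y\in\KK_I$, and $F'$ is the Rouquier complex of some reduced word
of $w$. Its \emph{core} is $P^\circ=Z\Delta_wY$, with the map
$\iota_P=\id\cdot\iota\cdot\id\colon P^\circ\to P$. A morphism
$\varphi\colon P\to Q$ \emph{extends} a morphism
$\psi\colon P^\circ\to Q^\circ$ if $\varphi\circ\iota_P=\iota_Q\circ\psi$ in
$\KK$.
\end{definition}

\subsection{Sliding objects}
The first lemma asserts only that some isomorphism exists. For Bott--Samelson
bimodules it is well known, compare \cite[\S6]{EH18} and \cite[\S3]{EH24}, and
we claim no novelty for its proof by cones.

\begin{lemma}\label{lem:obj}
For every $Z\in\KK_J$ there is some $Y\in\KK_I$ with $ZF\cong FY$.
\end{lemma}

\begin{proof}
Let $i\in I$ and $j=w(i)$. As $w(i)<w(i+1)$, the words $\uw\,i$ and $j\,\uw$
are reduced words of $ws_i=s_jw$. So the exact autoequivalence
$\Phi=F(-)F^{-1}$ of $\KK$ satisfies $\Phi(F_i)\cong F_j$. It also fixes
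$L=R\langle-2\rangle[-1]$ up to isomorphism.

Let $u_i\colon L\to F_i$ be the inclusion of the term of degree one. Its cone
is isomorphic to $B_i\langle-1\rangle$. It spans $\Hom_\KK(L,F_i)$, since the
degree zero endomorphisms of $R$ are scalars. The same holds for $u_j$. Hence
$\Phi(u_i)$ is identified with a nonzero scalar times $u_j$, and taking cones
gives $B_jF\cong FB_i$. The lemma follows for all words $Z$ and their shifts.

Every object of $\KK_J$ is an iterated cone of these. So let $g\colon Z\to Z'$,
where $ZF\cong FY$ and $Z'F\cong FY'$. Since $F$ is invertible, $g\cdot\id_F$
corresponds to $\id_F\cdot f$ for some $f\colon Y\to Y'$. Then
$\cone(g)F\cong F\cone(f)$.
\end{proof}

\subsection{The core as a kernel}
Choose integers $c_1\leq\dots\leq c_n$ with $c_k=c_{k+1}$ exactly when
$k\in I$. The linear form $e=\sum_kc_kx_k$ has stabilizer
$W_I=\langle s_i\mid i\in I\rangle$. For a bimodule $M$ define
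\[
\theta_M\colon M\to M,\quad y\mapsto w(e)\,y-y\,e,
\qquad\text{and}\qquad\Gamma M=\ker\theta_M.
\]
The operator $\theta$ is a bimodule map of degree two and commutes with all
bimodule maps. So $\Gamma$ is an additive subfunctor of the identity. Applied
termwise, it gives a functor $\Gamma\colon\KK\to\KK$.

\begin{lemma}\label{lem:core}
For each decorated crossing $P$, the map $\iota_P$ is an isomorphism of
complexes from $P^\circ$ onto $\Gamma P$.
\end{lemma}

\begin{proof}
We may assume $P=ZFY$, since $\uw$ was arbitrary. On $\Delta_v$ the operator
$\theta$ is left multiplication by $w(e)-v(e)$. It is therefore zero for $v=w$
and injective for $v\notin wW_I$. As $w(i)<w(i+1)$ for all $i\in I$, the
element $w$ is the shortest one in $wW_I$. Hence $\theta$ is injective on
$\Delta_v$ whenever $\ell(v)<\ell(w)$.

Forget the differential of $F$ and filter each tensor factor $B_i$ by
\eqref{eq:ses}, whose terms are free on both sides. This gives a finite
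filtration of $F$ whose first step is $\iota\colon\Delta_w\hookrightarrow F$.
Every other subquotient is a shift of some $\Delta_v$, where $v$ is the product
of a proper subword of $\uw$. So $\theta$ is injective on $F/\Delta_w$, and
\[
0\longrightarrow\Delta_w\xrightarrow{\ \iota\ }F\xrightarrow{\ \theta_F\ }F
\]
is exact. It stays exact after tensoring with $Z$ and $Y$, whose terms are free
on both sides. Finally, $e$ commutes with the elements of $Y$ because it is
$W_I$-invariant, and $w(e)$ commutes with those of $Z$ because it is
$W_J$-invariant. Thus $\id_Z\cdot\theta_F\cdot\id_Y=\theta_P$.
\end{proof}

\subsection{Slide maps and the proof of the Main Theorem}

\begin{theorem}[Unique extension]\label{thm:ext}
Let $P$ and $Q$ be decorated crossings of type $(I,w)$. Every morphism
$\psi\colon P^\circ\to Q^\circ$ in $\KK$ has exactly one extension
$\varphi\colon P\to Q$. If $\psi$ is invertible, so is $\varphi$.
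\end{theorem}

\begin{proof}
Identify $P^\circ=\Gamma P$ and $Q^\circ=\Gamma Q$ by Lemma~\ref{lem:core}. Any
$\varphi$ extends $\Gamma\varphi$. Conversely, applying $\Gamma$ to
$\varphi\circ\iota_P=\iota_Q\circ\psi$ gives $\Gamma\varphi=\psi$, since
$\Gamma\Gamma=\Gamma$. So we must show that
\[
\Gamma\colon\Hom_\KK(P,Q)\longrightarrow\Hom_\KK(\Gamma P,\Gamma Q)
\]
is bijective. As $\Gamma$ is a functor on $\KK$, this property depends only on
the isomorphism classes of $P$ and $Q$. By Theorem~\ref{thm:Rou} and
Lemma~\ref{lem:obj} we may therefore take $P=FY$ and $Q=FY'$ with
$Y,Y'\in\KK_I$. By Lemma~\ref{lem:core}, the composite
\[
\Hom_\KK(Y,Y')\xrightarrow{\ \id_F\cdot-\ }\Hom_\KK(FY,FY')
\xrightarrow{\ \Gamma\ }\Hom_\KK(\Delta_wY,\Delta_wY')
\]
is $f\mapsto\id_{\Delta_w}\cdot f$. The first map is bijective because $F$ is
invertible, and the composite is bijective because $\Delta_w$ is invertible.
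Hence the second map is bijective. If $\psi$ is invertible, the extension of
$\psi^{-1}$ is inverse to $\varphi$ by uniqueness.
\end{proof}

\begin{definition}
For $Y\in\KK_I$ the \emph{slide map} $\slide_Y\colon FY\to{}^wYF$ is the
extension of $\flip_Y$.
\end{definition}

\begin{corollary}[Naturality]\label{cor:nat}
The slide maps are isomorphisms, $\slide_{\one}=\id$, and for $Y,Y'\in\KK_I$
and $f\colon Y\to Y'$ we have
\begin{align}
\slide_{Y'}\circ(\id\cdot f)&=({}^wf\cdot\id)\circ\slide_Y,\label{eq:nat}\\
\slide_{YY'}&=(\id\cdot\slide_{Y'})\circ(\slide_Y\cdot\id).\label{eq:mult}
\end{align}
\end{corollary}

\begin{proof}
The relation of extending is preserved by composition and by tensoring with
morphisms. So the two sides of each equation extend the two sides of the
corresponding equation for flips, see \eqref{eq:flip}. Now apply
Theorem~\ref{thm:ext}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
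Proposition~\ref{prop:strict} gives the semistrict monoidal $2$-category, and
$X_{m,n}$ is an equivalence by Theorem~\ref{thm:Rou}. Take $w=w_{m,n}$ and
$F=X_{m,n}$, and let $I$ consist of all colors other than $m$. For
$Y\in\Kb(\DS_m)$ and $Z\in\Kb(\DS_n)$ the definitions give
\[
{}^w(Y\boxtimes\one_n)=\one_n\boxtimes Y,\qquad
{}^w(\one_m\boxtimes Z)=Z\boxtimes\one_m,\qquad
{}^wt_{Y,Z}=t_{Z,Y}^{-1},
\]
and the first two formulas also hold for morphisms.

Pseudonaturality, as spelled out in \cite[Lemma~7]{BN}, asks three things of
the isomorphisms $\slide_{Y\boxtimes\one_n}$ and $\slide_{\one_m\boxtimes Z}$.
They must commute with $2$-morphisms in $Y$ and $Z$, which is \eqref{eq:nat}.
They must respect identities and composites of $1$-morphisms, which is
$\slide_\one=\id$ and \eqref{eq:mult}. Finally, sliding $Y$ and $Z$ in the two
possible orders must give maps that are intertwined by the tensorators. In view
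of \eqref{eq:mult}, this is \eqref{eq:nat} for $f=t_{Y,Z}$. The isomorphisms in
the statement are
$\slide_{Y,Z}=(t_{Z,Y}^{-1}\cdot\id)\circ\slide_{Y\boxtimes Z}$.
\end{proof}

\section{Coherence and higher homotopies}\label{sec:by}

This section proves the byproducts and is not needed for the Main Theorem.

\subsection{The braided monoidal structure}
Every permutation carries $I=\emptyset$. So Theorem~\ref{thm:ext} defines
\emph{hexagonators}
\begin{align*}
h_{a|b,c}&\colon(\one_b\boxtimes X_{a,c})(X_{a,b}\boxtimes\one_c)
\longrightarrow X_{a,b+c},\\
h_{a,b|c}&\colon(X_{a,c}\boxtimes\one_b)(\one_a\boxtimes X_{b,c})
\longrightarrow X_{a+b,c}.
\end{align*}
In each case source and target are Rouquier complexes of reduced words of the
same $w$, and we take the extension of $\id_{\Delta_w}$.

\begin{theorem}[Braiding]\label{thm:braided}
The cabled crossings, slide maps and hexagonators make $\Kbloc(\DS)$ a braided
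monoidal $2$-category in the sense of \cite[Lemma~7]{BN} and \cite{Cra}.
\end{theorem}

\begin{proof}
Besides pseudonaturality there are ten conditions in \cite[Lemma~7]{BN}. For a
product with several distinguished Rouquier factors, we form the core by
replacing each of them with its permutation bimodule. The relation of extending
is preserved by both compositions, by color shifts, and by inverting
isomorphisms.

Six conditions say that the hexagonators are modifications. Take a complex $Y$
on one of the three bundles and move it through the two crossings in the source
of a hexagonator $h$. Here one uses a slide map if the bundle takes part in the
crossing, and a tensorator or its inverse otherwise. The condition is that this
map followed by $\id\cdot h$ equals $\slide_Y\circ(h\cdot\id)$.

Each of the two steps extends a flip. For a slide map this is the definition. A
tensorator extends, by naturality, the tensorator $\Delta_uY\to Y\Delta_u$,
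where $u$ is the permutation of the crossing. This agrees with the flip on pure
tensors, because $u$ fixes the variables of the bundle of $Y$. Flipping through
$\Delta_v$ and then through $\Delta_u$ is flipping through $\Delta_{uv}$. Hence
both sides of the condition extend $\flip_Y$. They agree by
Theorem~\ref{thm:ext}, with $I$ the set of colors inside the bundles.

Three further conditions compare two ways of assembling $X_{a,b+c+d}$,
$X_{a+b+c,d}$ and $X_{a+b,c+d}$ from crossings of single bundles. The last one,
$S^+=S^-$, compares two cabled Reidemeister~3 isomorphisms. In all four, no two
strands cross twice. So they compare morphisms between Rouquier complexes of
reduced words of one permutation $w$, and it suffices to see that these extend
$\id_{\Delta_w}$. They are built from hexagonators, tensorators of two
crossings, slides of one crossing through another, and their inverses.
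Hexagonators extend the identity by definition. A tensorator extends
$1_u\otimes1_v\mapsto1_v\otimes1_u$, which is the identity of $\Delta_{uv}$.
The slide of a crossing for $u$ through a crossing for $v$ extends the identity
$\Delta_v\Delta_u=\Delta_{vuv^{-1}}\Delta_v$, because
$v(\delta_i)=\delta_{v(i)}$ for each color $i$ carried by $v$.

Crans requires in addition that the braiding data be trivial when an index is
zero. We have $X_{0,n}=X_{n,0}=\one_n$, and the slide maps and hexagonators
with a zero index are identities by uniqueness.
\end{proof}

\subsection{Higher homotopies}
We return to the setting of Section~\ref{sec:nat}. Let $\CC$ be the dg-category
with the objects of $\KK_I$ and hom complexes $\Hom^\bullet$, taken in all
internal degrees. Consider the dg-bimodule
$E(Y,Y')=\Hom^\bullet(FY,{}^wY'F)$ over $\CC$. Applying $\Gamma$, composing
with $\flip_{Y'}^{-1}$ and cancelling $\Delta_w$ defines a map of dg-bimodules
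$p\colon E\to\CC$.

Let $\epsilon\colon\Barcx(\CC)\to\CC$ be the two-sided bar resolution. In
\cite{GHW,SW}, a family of maps $FY\to{}^wYF$ that is natural up to coherent
homotopy is encoded by a map of dg-bimodules $\tau\colon\Barcx(\CC)\to E$. The
member of the family at $Y$ is $\tau(\id_Y\Vert\id_Y)$.

\begin{proposition}\label{prop:dg}
The map $p$ is a surjective quasi-isomorphism. Hence there is a map of
dg-bimodules $\tau$ with $p\circ\tau=\epsilon$, unique up to homotopy, and
$\tau(\id_Y\Vert\id_Y)$ represents $\slide_Y$.
\end{proposition}

\begin{proof}
Theorem~\ref{thm:ext}, applied to all shifts of $Y'$, shows that $p$ is a
quasi-isomorphism. If $Y$ and $Y'$ are single words, the target is concentrated
in one cohomological degree, so $p$ is onto. After forgetting differentials,
the general case is a direct sum of these. Since $\Barcx(\CC)$ is semifree,
$\epsilon$ lifts along $p$, uniquely up to homotopy. The equation
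$p\tau(\id_Y\Vert\id_Y)=\id_Y$ says that $\tau(\id_Y\Vert\id_Y)$ extends the
flip.
\end{proof}

\begin{corollary}
For $F=X_{m,n}$ the slide chain maps of \cite[\S7]{SW} represent the morphisms
$\slide_Y$. In particular, Theorem~\ref{thm:braided} holds for those maps, as
conjectured there.
\end{corollary}

\begin{proof}
Those maps are the values $\tau'(\id_Y\Vert\id_Y)$ of a certain map of
dg-bimodules $\tau'\colon\Barcx(\CC)\to E$. Let $\mathcal A\subset\CC$ be the
full subcategory of words in cohomological degree zero. Its hom complexes are
concentrated in degree zero. So the restriction of $p\tau'$ to
$\Barcx(\mathcal A)$ is determined by the endomorphisms
$\gamma_Y=p\tau'(\id_Y\Vert\id_Y)$, and these are natural in
$Y\in\mathcal A$.

The slide maps of words are built in \cite{SW} as composites of those of their
letters, so $\gamma_\one=\id$ and $\gamma_{YY'}=\gamma_Y\cdot\gamma_{Y'}$. The
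endomorphism $\gamma_{B_i}$ has degree zero and is therefore a scalar.
Naturality for the multiplication map shows that this scalar is $1$. Thus
$p\tau'=\epsilon$ on $\Barcx(\mathcal A)$, and hence on the $\CC$-subbimodule
of $\Barcx(\CC)$ that it generates. The inclusion of this subbimodule is a
homotopy equivalence of dg-bimodules \cite[\S5.3]{GHW}. So $p\tau'$ is
homotopic to $\epsilon$, and $\tau'(\id_Y\Vert\id_Y)$ extends $\flip_Y$ in
$\KK$ for every complex $Y$.
\end{proof}

\end{document}
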